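# Leading-Order Auxiliary Field Theory as a Rigorous Bound on the Bose-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the zero-temperature energy of the leading-order auxiliary field (LOAF) theory is a lower bound on the exact ground-state energy of the Bose-Hubbard (BH) model. This holds at every coupling and filling, on both sides of the LOAF quantum phase transition. The proof rests on a sharp inequality, valid for all bosonic states, between the pair correlation of one mode and the one-body density matrix. The zero-temperature LOAF solution is the unique minimizer of the resulting functional. In the condensed region we also bound the error of LOAF from above, for both the energy and the momentum distribution. At weak coupling this gives the Lee-Huang-Yang term on the cubic lattice, with an error of order $U^3$. At strong coupling and integer filling LOAF overestimates the second-order energy by a factor of two, and we derive a second lower bound that is exact at this order.

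## I. Introduction

The Bose-Hubbard (BH) model [1] describes ultracold atoms in optical lattices [2,3], and its phase diagram on the cubic lattice is known accurately from quantum Monte Carlo (QMC) simulations [4]. Analytic many-body methods are usually judged against these data, because away from perturbative limits little is known about their errors. Here we determine the sign of the error of one such method at all couplings.

The leading-order auxiliary field (LOAF) theory was introduced for continuum gases by Cooper *et al.* [5]. It was carried over to the BH model by Dawson, Cooper, Chien, and Mihaila [6] and by Kleinert, Narzikulov, and Rakhimov [7]. It is a saddle-point approximation in two fields, conjugate to the normal and anomalous densities. At unit filling, Ref. [6] found a quantum phase transition (QPT) at $(U/J)_c=56.076$, against the QMC value $29.34(2)$, and reported qualitative agreement with the QMC phase diagram. The saddle point is a maximum in one field and a minimum in the other, so the usual variational principle does not apply. Equations of this type are exact for a reduced pair Hamiltonian [8], but we know of no earlier result relating them to the BH model itself.

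Rigorous results for the BH energy have mostly concerned limiting regimes. The leading term at low density was established by Mokrzański, Napiórkowski, and Wojtkiewicz [9], and the limit of large coordination number by Farhat, Périce, and Petrat [10]. Janowicz *et al.* [11] obtained quadratic lower bounds for a coherently driven model. In the continuum, lower bounds containing the Lee-Huang-Yang term are proved by localizing the gas in small boxes [12,13].

In this paper we bound the contact interaction from below by an explicit functional of the one-body density matrix. This functional is the bosonic counterpart of the one proposed for electrons by Csányi and Arias [14]. A lower-bound property was conjectured for the related Müller functional of electrons [15,16], and bosonic functionals have been studied for the dimer and in the Bogoliubov approximation [17]. Our inequality extends the two-mode spin-squeezing bound of Sørensen and Mølmer [18] to any number of modes. A related one-mode uncertainty relation appears in Ref. [19].

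We will show that minimizing this functional gives exactly the zero-temperature LOAF equations, so that the LOAF energy never exceeds the exact energy. The argument needs no small parameter, no localization, and no assumption of condensation. We then bound the error of LOAF in the condensed region and examine the weak- and strong-coupling limits.

## II. The Bose-Hubbard model

### A. Hamiltonian

We consider
$$
H=\sum_{\mathbf i,\mathbf j}h_{\mathbf{ij}}\,a^\dagger_{\mathbf i}a_{\mathbf j}+\frac U2\sum_{\mathbf i}a_{\mathbf i}^{\dagger2}a_{\mathbf i}^2,\qquad U>0, \tag{1}
$$
and denote the one-body density matrix of a state by $\gamma_{\mathbf{ij}}=\langle a^\dagger_{\mathbf j}a_{\mathbf i}\rangle$. In Sec. III, $h$ is any Hermitian matrix on finitely many sites. Elsewhere we take the periodic cubic lattice with $N_s^3$ sites and dispersion
$$
\epsilon_k=2J\sum_{s=x,y,z}(1-\cos k_s). \tag{2}
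$$
An overbar denotes the average over the Brillouin zone, which is a normalized sum on a finite lattice.

Let $e$ be the exact ground-state energy per site at filling $\nu>0$, in the thermodynamic limit. This limit exists, is convex and continuous in $\nu$, and is unchanged if only the mean particle number is fixed [9,20].

### B. LOAF equations at zero temperature

Put $\xi_k=\epsilon_k+\chi'$ and $\omega_k=\sqrt{\xi_k^2-A^2}$, and let $\nu_0\ge0$ be the condensate density. At $T=0$ the equations of Ref. [6] read
$$
(\chi'-A)\,\nu_0=0,\qquad
\nu=\nu_0+\overline{\xi/2\omega}-\tfrac12,\qquad
\frac AU=\nu_0+A\,\overline{1/2\omega}, \tag{3}
$$
with $\chi'\ge A>0$. The chemical potential is $\mu=2U\nu-\chi'$. Adding $\mu\nu$ to the effective potential per site gives the LOAF energy,
$$
e_L=U\nu^2-\chi'\nu+\frac{A^2}{2U}+\frac12\,\overline{(\omega-\xi)}. \tag{4}
$$

## III. Lower bound on the interaction energy

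Consider any state, pure or mixed, of finitely many bosonic modes with finite mean particle number. For a unit vector $f$, let $a=\sum_{\mathbf i}f^*_{\mathbf i}a_{\mathbf i}$ and
$$
\nu=f^\dagger\gamma f,\qquad \sigma=f^\dagger\sqrt{\gamma(1+\gamma)}\,f. \tag{5}
$$
In this section we prove that
$$
\boxed{\;\langle a^{\dagger2}a^2\rangle\ \ge\ 2\nu^2-\sigma^2\;} \tag{6}
$$
Equivalently, the variance of $n=a^\dagger a$ is at least $\nu(\nu+1)-\sigma^2$.

The inequality is sharp. If $N$ particles occupy one orbital whose squared overlap with $f$ is $p$, both sides equal $p^2N(N-1)$. Applying Eq. (6) to each site gives, for any hopping matrix, trap, or gauge field,
$$
\langle H\rangle\ \ge\ \mathrm{Tr}[h\gamma]+\frac U2\sum_{\mathbf i}\Big\{2\gamma_{\mathbf{ii}}^2-\big[\sqrt{\gamma(1+\gamma)}\,\big]_{\mathbf{ii}}^2\Big\}. \tag{7}
$$

The proof considers a maximal violation of Eq. (6). Stationarity with respect to the mode forces the third central moment of $n$ to exceed the second. Stationarity with respect to the state then forces the opposite.

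### A. Reduction to an extremal state

Both sides of Eq. (6) depend only on the blocks of the density matrix $\rho$ with definite total particle number. Both converge when $\rho$ is truncated to at most $M$ particles, renormalized, and $M\to\infty$. It therefore suffices to treat number-conserving $\rho$ with at most $M$ particles, and these form a compact set.

The function
$$
\Phi(\rho,f)=2\nu^2-\langle a^{\dagger2}a^2\rangle-\sigma^2 \tag{8}
$$
is continuous, and is homogeneous of degree four in $f$. Suppose that its maximum over $\rho$ and unit vectors $f$ is $\eta>0$, and fix a maximizer.

The annihilation operator of any mode in the kernel of $\gamma$ annihilates $\rho$. Hence $\Phi$ depends only on the projection of $f$ onto the range of $\gamma$. This projection has norm one, since otherwise rescaling it would increase $\Phi$. We may thus discard the empty modes and assume $\gamma>0$.

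Let $a_j$ be the annihilation operators of the natural orbitals, with phases chosen so that $a=\sum_jf_ja_j$ with $f_j\ge0$. We write
$$
\langle a_j^\dagger a_k\rangle=S_j^2\delta_{jk},\qquad S_j=\sinh\theta_j>0,\qquad C_j=\cosh\theta_j,\qquad p_j=f_j^2. \tag{9}
$$
Then $\nu=\sum_jp_jS_j^2$ and $\sigma=\sum_jp_jS_jC_j\ge\nu$. With $y=n-\nu$, $v=\langle y^2\rangle$, and $w=\langle y^3\rangle$, we have
$$
\eta=\nu(\nu+1)-v-\sigma^2. \tag{10}
$$

### B. Variation of the mode

As a function of an unnormalized complex vector $f$, the quantity $\Phi-\eta|f|^4$ is nonpositive and vanishes at the maximizer. Its gradient therefore vanishes there, which gives
$$
\langle a_j^\dagger\,(2\nu-n)\,a\rangle=f_j\kappa_j,\qquad \kappa_j=\sigma S_jC_j+\eta. \tag{11}
$$
The operators $a_j/S_j$ are orthonormal in the scalar product $\langle X^\dagger Y\rangle$. Bessel's inequality for $(2\nu-n)a$ yields
$$
\langle n\,(2\nu+1-n)^2\rangle\ \ge\ \sum_j\frac{p_j\kappa_j^2}{S_j^2}\ \ge\ (\nu+1)\sigma^2+2\eta\,\sigma\sum_jp_j\frac{C_j}{S_j}. \tag{12}
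$$
The product $S_jC_j$ increases with $\theta_j$, while $C_j/S_j$ decreases. Chebyshev's sum inequality then gives
$$
\sigma\sum_jp_j\frac{C_j}{S_j}\ \ge\ \sum_jp_jC_j^2=\nu+1.
$$
Expanding in powers of $y$ and using Eq. (10), the left side of Eq. (12) equals $(\nu+1)(\sigma^2+\eta)+w-v$. We conclude that
$$
w-v\ \ge\ (\nu+1)\,\eta\ >\ 0. \tag{13}
$$

### C. Variation of the state

The normalized states $\rho_t\propto e^{tn/2}\rho\,e^{tn/2}$ are admissible for both signs of $t$. A dot denotes the derivative at $t=0$. Since $\dot\nu=v$ and $\dot v=w$, the condition $\dot\Phi=0$ reads
$$
w=(2\nu+1)\,v-2\sigma\dot\sigma. \tag{14}
$$
Because $\gamma>0$, the matrix $\sqrt{\gamma(1+\gamma)}$ is differentiable. Its derivative is given by the divided differences
$$
\frac{S_jC_j-S_kC_k}{S_j^2-S_k^2}=\coth(\theta_j+\theta_k),
$$
where the right side also covers $\theta_j=\theta_k$. Thus
$$
\dot\sigma=\mathrm{Re}\langle yL\rangle,\qquad L=\sum_{j,k}f_jf_k\coth(\theta_j+\theta_k)\,a_j^\dagger a_k. \tag{15}
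$$

We now introduce $B_j=C_ja^\dagger a_j+S_ja_j^\dagger a$, and write $\tilde X=X-\langle X\rangle$. Normal ordering, carried out in the Appendix, gives the identity
$$
\dot\sigma=\mathcal S+\mathcal R+\eta, \tag{16}
$$
where
$$
\mathcal S=\sum_{j,k}\frac{f_jf_k\,\langle\tilde B_j^\dagger\tilde B_k\rangle}{\sinh(\theta_j+\theta_k)},\qquad
\mathcal R=\frac14\sum_{j,k}p_jp_k\sinh^2(\theta_j-\theta_k)\coth(\theta_j+\theta_k). \tag{17}
$$
Using $\coth\ge1$, we have
$$
\mathcal R\ \ge\ \frac14\sum_{j,k}p_jp_k(S_jC_k-C_jS_k)^2=\frac{\nu(\nu+1)-\sigma^2}{2}=\frac{v+\eta}{2}. \tag{18}
$$

The expansion $1/\sinh x=2\sum_{l\ge0}e^{-(2l+1)x}$ writes $\mathcal S$ as a sum of nonnegative terms. We keep only $l=0$ and put $B=\sum_jf_je^{-\theta_j}B_j$. Positivity of $\langle(\tilde B-y/2)^\dagger(\tilde B-y/2)\rangle$ then gives
$$
\mathcal S\ \ge\ 2\langle\tilde B^\dagger\tilde B\rangle\ \ge\ 2\,\mathrm{Re}\langle yB\rangle-\frac v2. \tag{19}
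$$
The expectation value on the right is fixed by Eq. (11). From $na^\dagger=a^\dagger(n+1)$ and $na_j^\dagger=a_j^\dagger n+f_ja^\dagger$ we find
$$
\langle y\,a^\dagger a_j\rangle=f_j\big[(\nu+1)S_j^2-\kappa_j\big],\qquad
\langle y\,a_j^\dagger a\rangle=f_j\big[\nu C_j^2-\kappa_j\big]. \tag{20}
$$
Let $\delta_j=S_je^{-\theta_j}=S_jC_j-S_j^2$, so that $2C_jS_j^2e^{-\theta_j}=S_j^2+\delta_j^2$ and $\sum_jp_j\delta_j=\sigma-\nu$. Then
$$
\begin{aligned}
2\langle yB\rangle&=2\nu\sigma+\nu+\sum_jp_j\delta_j^2-2\sigma^2-2\eta\\
&\ge\ 2\nu\sigma+\nu+(\sigma-\nu)^2-2\sigma^2-2\eta\ =\ v-\eta.
\end{aligned} \tag{21}
$$
Hence $\mathcal S\ge v/2-\eta$, and Eqs. (16) and (18) give $\dot\sigma\ge v$. Since $\sigma\ge\nu$, Eq. (14) implies $w\le v$. This contradicts Eq. (13) and proves Eq. (6).

## IV. Homogeneous systems

### A. The LOAF energy is a lower bound

Take any state of the cubic lattice with filling $\nu$ and momentum distribution $s_k=\langle a_k^\dagger a_k\rangle=\sinh^2\theta_k$. Averaging over translations changes neither the energy nor $s_k$, and makes $\gamma$ diagonal in $k$. By Eq. (7), the energy per site is at least
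$$
\mathcal E=\overline{\epsilon s}+U\nu^2-\frac U2\big(\nu+\overline\delta\big)^2,\qquad \delta_k=\tfrac12\big(1-e^{-2\theta_k}\big). \tag{22}
$$

Let $(\chi',A)$ solve Eqs. (3), and put
$$
r_k=\sqrt{\frac{\xi_k-A}{\xi_k+A}},\qquad \delta_L=\tfrac12\big(1-\overline r\big).
$$
The difference of the last two equations in (3) is
$$
A=U(\nu+\delta_L). \tag{23}
$$
We measure the distance of $s_k$ from the LOAF distribution by
$$
\Delta_k=\tfrac14(\xi_k+A)\big(r_ke^{\theta_k}-e^{-\theta_k}\big)^2. \tag{24}
$$
For $\omega_k>0$ this equals $\omega_k\sinh^2(\theta_k-\theta^L_k)$, where $\sinh^2\theta_k^L=\xi_k/2\omega_k-\frac12$ is the LOAF occupation.

Expanding the square in Eq. (24) gives
$$
\xi_ks_k-A\sqrt{s_k(1+s_k)}=\tfrac12(\omega_k-\xi_k)+\Delta_k.
$$
We insert this in Eq. (22), writing $-U\sigma^2/2=-A\sigma+A^2/2U-U(\sigma-A/U)^2/2$ with $\sigma=\nu+\overline\delta$. The result is
$$
\mathcal E=e_L+\overline\Delta-\frac U2\big(\overline\delta-\delta_L\big)^2. \tag{25}
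$$

The last term is controlled by $\overline\Delta$. Since $e^{-\theta_k}\le1$ and $1-r_k\ge\frac12(1-r_k^2)$,
$$
\big|\delta_k-\tfrac12(1-r_k)\big|\le\sqrt{\frac{\Delta_k}{\xi_k+A}},\qquad \frac{A}{\xi_k+A}\le1-r_k.
$$
The Cauchy-Schwarz inequality now gives $(\overline\delta-\delta_L)^2\le2\delta_L\overline\Delta/A$. Using Eq. (23), we obtain
$$
\boxed{\;\frac{\langle H\rangle}{N_s^3}\ \ge\ \mathcal E\ \ge\ e_L+\frac{U\nu}{A}\,\overline\Delta\;} \tag{26}
$$

On a finite lattice this holds exactly for any $\chi'\ge A>0$ obeying Eq. (23), with averages read as sums. If the infinite-volume solution is used instead, the correction vanishes as $N_s\to\infty$, uniformly in the state. Indeed, $r_k$ and $\omega_k$ are continuous, and $\overline\delta$ and $\overline\Delta$ are bounded at fixed $\nu$. Therefore
$$
e\ \ge\ e_L\qquad\text{for all } U/J>0,\ \nu>0. \tag{27}
$$
The argument does not depend on the dimension or on the detailed form of $\epsilon_k$.

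### B. Solutions of the gap equations

Equations (3) have at most one solution. To see this, we extend $\mathcal E$ to infinite-volume distributions with $\overline s\le\nu$, placing the remaining particles in the condensate. This adds the nonnegative term $(\chi'-A)(\nu-\overline s)$ to the right side of Eq. (25). The second inequality in (26) is preserved, and it is an equality at the LOAF distribution. Any LOAF solution is thus the unique minimizer of $\mathcal E$, and this minimizer determines $r_k$, $A$, and $\chi'$.

For existence we use $A$ as the parameter. The depletion $\nu_d(A)=\overline{\xi/2\omega}-\frac12$, evaluated at $\chi'=A$, increases continuously from $0$ to $\infty$. Define $A_c$ by $\nu_d(A_c)=\nu$. There are two regions:

I. For $A\le A_c$, we take $\chi'=A$ and $\nu_0=\nu-\nu_d(A)$.

II. For $A>A_c$, we take $\nu_0=0$. Since $\overline{\xi/2\omega}$ decreases to $\frac12$ as $\chi'$ grows, the filling fixes a unique $\chi'>A$.

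In both regions the remaining equation is $U=A/(\nu+\delta_L)$, with $0\le\delta_L\le\frac12$. This function of $A$ is continuous and takes all positive values. By uniqueness it is one-to-one, and hence increasing.

At zero temperature LOAF therefore has one solution for every coupling and a single, continuous transition, at $U_c=U(A_c)$. This is the QPT located numerically in Ref. [6].

### C. Upper bound in the condensed region

In region I, let $\alpha=A\,\overline{1/2\omega}=A/U-\nu_0$. We use a standard Gaussian trial state [21], with amplitude $\sqrt{\nu_0}$, the LOAF occupations $s_k$, and $\langle a_ka_{-k}\rangle=-\sqrt{s_k(1+s_k)}$ for $k\neq0$. In the thermodynamic limit, Wick's theorem gives
$$
\langle a^{\dagger2}a^2\rangle=\nu_0^2+4\nu_0\nu_d+2\nu_d^2-2\nu_0\alpha+\alpha^2=2\nu^2-(\nu_0+\alpha)^2+2\alpha^2.
$$
The energy per site of this state is $e_L+U\alpha^2$. Combining it with Eq. (26), we find for all $U\le U_c$
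$$
e_L\ \le\ e\ \le\ e_L+U\alpha^2,\qquad
\limsup_{N_s\to\infty}\ \overline\Delta\ \le\ \frac{A\alpha^2}{\nu}. \tag{28}
$$
The second statement refers to the momentum distribution of the exact ground state. Both error estimates are computed from the LOAF solution itself.

## V. Results and Discussion

### A. Weak coupling

Let $g=U\,\overline{1/2\epsilon}\approx0.126\,U/J$. In region I we have $\omega_k\ge\epsilon_k$, so that $\alpha\le gA/U\le g(\nu+\alpha)$. For $g<1$, Eq. (28) becomes
$$
0\ \le\ e-e_L\ \le\ U\nu^2\,\frac{g^2}{(1-g)^2}. \tag{29}
$$

To expand $e_L$, let $F(A)=\frac12\overline{(\epsilon+A-\omega)}$ at $\chi'=A$. This function is increasing and convex, with $F'(A)=\delta_L$. Equations (4) and (23) give
$$
e_L=\tfrac U2\nu^2+\tfrac U2\delta_L^2-F(A),\qquad 0\le F(A)-F(U\nu)\le U\delta_L^2.
$$
Since $\delta_L=\alpha-\nu_d\le\alpha$, the exact energy lies within $3U\alpha^2/2$ of the Bogoliubov value $\frac U2\nu^2-F(U\nu)$.

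The function $\omega-\epsilon-A+A^2/2\epsilon$ is bounded by a constant times $A^3/\epsilon^2$. The density of states near the bottom of the band is $\sqrt\epsilon\,[1+O(\epsilon/J)]/(4\pi^2J^{3/2})$. Replacing it by its leading term, and extending the integral of this function to infinity, therefore costs $O(A^3)$. With
$$
\int_0^\infty\!dx\,\sqrt x\,\Big[\sqrt{x(x+2)}-x-1+\frac1{2x}\Big]=\frac{16\sqrt2}{15},
$$
we obtain, at fixed $\nu$ and $J$,
$$
e=\frac U2\nu^2(1-g)+\frac{8}{15\pi^2}\frac{(U\nu)^{5/2}}{(2J)^{3/2}}+O(U^3). \tag{30}
$$
This is the Lee-Huang-Yang formula for the weakly coupled lattice gas in the thermodynamic limit. Reference [9] notes that Gaussian states give the corresponding upper bound. The matching lower bound comes from Eq. (27).

Equation (28) also tests the LOAF momentum distribution at the healing scale. The modes with $U\nu\le\epsilon_k\le2U\nu$ fill a fraction of order $U^{3/2}$ of the zone and have $\omega_k$ of order $U$. The average of $\sinh^2(\theta_k-\theta_k^L)$ over these modes is therefore $O(U^{1/2})$.

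### B. Strong coupling

At $J=0$ the solution of Eqs. (3) is $\xi=U(\nu+\frac12)$, $A=U\sqrt{\nu(\nu+1)}$, and $\omega=U/2$. The energy (4) is stationary in both fields, and the zone variance of $\epsilon_k$ is $6J^2$. Expanding in $\epsilon_k-6J$, we find
$$
e_L=\frac U2\nu(\nu-1)+6J\nu-12\,\nu(\nu+1)\frac{J^2}{U}+O(J^4/U^3). \tag{31}
$$
At integer filling the first two terms are exact, but the exact coefficient of the third is $6$ rather than $12$ [22]. At this order LOAF behaves like the BH model with coupling $U/2$. This suggests why its critical coupling is nearly twice the QMC value.

A second inequality removes this factor. Take a translation-invariant state with integer $\nu$, and let $a$ belong to one site. Let $\Pi_>$ and $\Pi_<$ project onto $n>\nu$ and $n<\nu$, and put $v_\gtrless=\langle y^2\Pi_\gtrless\rangle$. Then
$$
a^\dagger=\Pi_>a^\dagger+a^\dagger\Pi_<,\qquad n\Pi_>\le(\nu+1)y^2\Pi_>,\qquad(n+1)\Pi_<\le\nu y^2\Pi_<.
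$$
For any linear combination $b$ of annihilation operators on the other sites, the Cauchy-Schwarz inequality gives
$$
|\langle a^\dagger b\rangle|\ \le\ \sqrt{(\nu+1)v_>\langle b^\dagger b\rangle}+\sqrt{\nu v_<\langle bb^\dagger\rangle}\ \le\ \sqrt{(2\nu+1)\,vX}, \tag{32}
$$
where $X=\langle b^\dagger b\rangle+\lambda[b,b^\dagger]$ and $\lambda=\nu/(2\nu+1)$. For $c=a+b$ it follows that
$$
\langle c^\dagger c\rangle+\lambda[c,c^\dagger]=\nu+\lambda+2\,\mathrm{Re}\langle a^\dagger b\rangle+X\ \ge\ \nu+\lambda-(2\nu+1)v. \tag{33}
$$

We choose the coefficients of $c$ to have Fourier transform $\sqrt{\epsilon_k+m}/Q$, where $m\ge0$ and $Q=\overline{\sqrt{\epsilon+m}}$. The coefficient of $a$ is then one, and the left side of Eq. (33) is $\overline{(\epsilon+m)(s+\lambda)}/Q^2$. The energy per site is $\overline{\epsilon s}+\frac U2[\nu(\nu-1)+v]$. Fixing $m$ by $U=2(2\nu+1)Q^2$, we arrive at
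$$
e\ \ge\ \frac U2\nu(\nu-1)+6J\nu-\frac{2\nu(\nu+1)}{2\nu+1}\big[\,6J+m-Q^2\,\big]. \tag{34}
$$
The bracket is the zone variance of $\sqrt{\epsilon_k+m}$, which behaves as $3(2\nu+1)J^2/U$ for large $U$. The bound (34) is therefore exact through order $J^2/U$.

Equation (34) applies for $U\ge U_1=2(2\nu+1)\big(\overline{\sqrt\epsilon}\big)^2$. Our choice of $c$ is optimal for the distribution $s_k+\lambda\propto(\epsilon_k+m)^{-1/2}$. At $U_1$ this distribution develops a $1/|k|$ singularity, as the LOAF distribution does at $U_c$. The lattice constant $\overline{\sqrt{\epsilon/J}}\approx2.388$ gives $U_1/J\approx34.2$ at unit filling, compared with $56.076$ in LOAF and $29.34(2)$ in QMC. We stress that $U_1$ is only an estimate of the QPT. The rigorous statement is the energy bound (34).

### C. Meaning of the anomalous field

Reference [6] interprets $A$ as a diatom condensate. In the present derivation
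$$
A/U=\nu_0+\overline{\sqrt{s(1+s)}}
$$
is a functional of the momentum distribution alone. It is at least $\nu$ in every state, including a product of number states. A nonzero $A$ in region II is thus needed for the energy bound, but it does not imply pair order in the exact ground state.

Equation (6) also holds for thermal and time-dependent states. For a translation-invariant gas it bounds the on-site number variance from below by a quantity measured in time-of-flight images.

## VI. Conclusions

We have shown that zero-temperature LOAF is the minimization of a density-matrix functional that lies below the energy of every state of the BH model. The LOAF energy is consequently a rigorous lower bound at all couplings and fillings. Its gap equations have a unique solution, with one continuous transition. In the condensed region, Eq. (28) supplies explicit error bounds for the energy and the momentum distribution. At integer filling, Eq. (34) gives a bound with the correct strong-coupling behavior.

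These results do not locate the exact QPT, and they do not decide the order of the finite-temperature transitions discussed in Ref. [6]. The one-sided character of LOAF is special to zero temperature. On its normal branch, the LOAF free energy is the Hartree-Fock free energy, which is an upper bound. A functional that includes the entropy of the quasiparticles and remains a lower bound would be needed to extend the method to the thermal phase diagram.

## Appendix: Normal ordering

Here we derive Eq. (16). Let
$$
t_{jk}=\theta_j+\theta_k,\qquad \Omega_{jk}=\frac{f_jf_k}{\sinh t_{jk}},\qquad q=\sum_j\frac{p_jS_j}{2C_j}.
$$
The addition formulas give
$$
\Omega_{jk}(C_jC_k+S_jS_k)=f_jf_k\coth t_{jk},\qquad \Omega_{jk}(S_jC_k+C_jS_k)=f_jf_k. \tag{A1}
$$
Using $[a,a_j^\dagger]=[a_j,a^\dagger]=f_j$, we have
$$
\begin{aligned}
B_j^\dagger B_k={}&C_jC_k\big(a^\dagger a_j^\dagger a_ka+a_j^\dagger a_k\big)+S_jS_k\big(a^\dagger a_k^\dagger a_ja+\delta_{jk}n\big)\\
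&+S_jC_k\big(a^{\dagger2}a_ja_k+f_ja^\dagger a_k\big)+C_jS_k\big(a_j^\dagger a_k^\dagger a^2+f_ka_j^\dagger a\big).
\end{aligned} \tag{A2}
$$

We sum with the weights $\Omega_{jk}$. By Eq. (A1), the quartic terms give $a^\dagger La+a^{\dagger2}a^2$. The first two quadratic terms have expectation values $\sigma/2$ and $\nu q$. After symmetrizing in $j$ and $k$, the last two give
$$
\sum_{j,k}p_jp_kS_jS_k\frac{S_jC_j+S_kC_k}{\sinh t_{jk}}=\sum_{j,k}p_jp_kS_jS_k\cosh(\theta_j-\theta_k)=\sigma^2-\nu^2.
$$
Since $\langle B_j\rangle=f_jS_j^2e^{\theta_j}$, removing the means subtracts $\sum_{j,k}p_jp_kS_j^2S_k^2(1+\coth t_{jk})$. With $\eta=2\nu^2-\langle a^{\dagger2}a^2\rangle-\sigma^2$, the result is
$$
\mathcal S=\langle a^\dagger La\rangle+\frac\sigma2+\nu q-\eta-\sum_{j,k}p_jp_kS_j^2S_k^2\coth t_{jk}. \tag{A3}
$$

On the other hand, $nL=a^\dagger La+a^\dagger[a,L]$ and $\langle L\rangle=\sigma-q$. Equation (15) therefore becomes
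$$
\dot\sigma=\langle a^\dagger La\rangle+\sum_{j,k}p_jp_kS_k^2\coth t_{jk}-\nu(\sigma-q). \tag{A4}
$$
Subtracting Eq. (A3) from Eq. (A4),
$$
\dot\sigma-\mathcal S-\eta=\sum_{j,k}p_jp_kC_j^2S_k^2\coth t_{jk}-\big(\nu+\tfrac12\big)\sigma. \tag{A5}
$$
Finally, the part of $C_j^2S_k^2$ symmetric in $j$ and $k$ is $\frac14[\sinh^2t_{jk}+\sinh^2(\theta_j-\theta_k)]$. The first of these two terms contributes
$$
\tfrac18\sum_{j,k}p_jp_k\sinh2t_{jk}=\big(\nu+\tfrac12\big)\sigma,
$$
which cancels the last term of Eq. (A5). The second contributes $\mathcal R$, and Eq. (16) follows.
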